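\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{procedure}[theorem]{Procedure}

\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\hW}{\widehat W}

\title{JSJ decompositions of graphs of free groups in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any graph of free groups with cyclic edge groups, of size $n$, we compute the Grushko decomposition of its fundamental group and a cyclic JSJ decomposition of each one-ended factor in deterministic time $O(n\log^4 n)$. The output has size $O(n)$. We assume neither hyperbolicity nor a bound on the ranks. The previous bound, due to Suraj Krishna, was double exponential and applied to one-ended hyperbolic groups. The proof combines Tutte's decomposition of Whitehead graphs with a doubling procedure along paths.
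\end{abstract}

\maketitle

\section{Introduction}

The JSJ decomposition of a group encodes all of its splittings over cyclic subgroups in one graph of groups. Sela \cite{Sel} constructed it for torsion-free one-ended hyperbolic groups, and Rips and Sela \cite{RS} extended it to finitely presented groups. The first algorithm for it with an explicit running time is due to Suraj Krishna \cite{SK20}. It applies to one-ended hyperbolic fundamental groups of graphs of free groups with cyclic edge groups, and takes double exponential time.

We show that the problem can be solved in nearly linear time, and that both hypotheses on the group can be dropped (Theorem~\ref{thm:main}). The algorithm also works relative to a finite family of cyclic subgroups, so it computes relative JSJ decompositions of free groups. As an application, we lower the bound of \cite{SK20} for the isomorphism problem from double to single exponential (Corollary~\ref{cor:iso}).

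\subsection{JSJ decompositions}
We follow Guirardel and Levitt \cite{GL17}. Let $G$ be a finitely generated group and $\cH$ a family of subgroups. A \emph{cyclic tree relative to $\cH$} is a tree on which $G$ acts without inversions, with cyclic (possibly trivial) edge stabilisers, and with every member of $\cH$ elliptic. We do not require the action to be minimal.

\begin{defn}\label{def:jsj}
A cyclic tree relative to $\cH$ is \emph{universally elliptic} if its edge stabilisers are elliptic in every cyclic tree relative to $\cH$. It is a \emph{JSJ tree} if, in addition, its vertex stabilisers are elliptic in every universally elliptic tree. The quotient graph of groups is then a \emph{JSJ decomposition}. A vertex group is \emph{rigid} if it is elliptic in every cyclic tree relative to $\cH$.
\end{defn}

The group $G$ is \emph{one-ended relative to $\cH$} if it is elliptic in every tree relative to $\cH$ with trivial edge stabilisers. A \emph{Grushko decomposition relative to $\cH$} is a decomposition $G=G_1*\dots*G_p*F_q$ in which $F_q$ is free, each member of $\cH$ is conjugate into some $G_i$, and each $G_i$ is nontrivial and one-ended relative to the members that it receives.

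Our input is a finite graph of finitely generated free groups with cyclic edge groups, and a finite, possibly empty, family $\cH$ of nontrivial cyclic subgroups of vertex groups. Each vertex group comes with a basis, and generators of the edge groups and of the members of $\cH$ are written as words. The \emph{size} $n$ is the total number of vertices, edges, basis elements and letters. Running times refer to a random access machine with words of $O(\log n)$ bits.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, with running time
\[O\bigl(n\log^3 n\,(\log\log n)^2\bigr),\]
that takes such an input, with fundamental group $G$, and returns a Grushko decomposition of $G$ relative to $\cH$ and a JSJ decomposition of each factor $G_i$ relative to $\cH$. The output has size $O(n)$. Each vertex group is identified as cyclic, as rigid, or as the group of a compact surface whose boundary subgroups are the incident edge groups.
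\end{theorem}

The output is identified with $G$ by a sequence of explicit homotopy equivalences. If $G$ is one-ended and hyperbolic, linear additional time converts it to Bowditch's canonical decomposition \cite{Bow}, which is the one computed in \cite{SK20}; here the indices of edge groups in cyclic vertex groups are given as products (Proposition~\ref{prop:cyl}).

As in \cite{SK20}, most of the work concerns complexes that satisfy a local connectivity condition of Brady and Meier (Definition~\ref{def:complex}). For these we get a better bound.

\begin{theorem}\label{thm:bm}
Let $X$ be a Brady-Meier pattern complex whose vertex graphs have $E$ edges and whose cycles have total length $m$. Then $\pi_1(X)$ is one-ended relative to the marked cycles, and a JSJ decomposition relative to them can be computed in time $O(m\log m)$. Its edge groups are generated by immersed cycles in the vertex graphs, of total length at most $4m-6E$.
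\end{theorem}

For a Brady-Meier tubular graph of graphs with $s$ squares, the total length is therefore less than $8s$. The bound in \cite{SK20} for a single such cycle has order $s^2\,2^{s(s+1)/2}$. Both running times above are optimal up to the logarithmic factors, since the input has to be read. We have not been able to remove these factors.

JSJ decompositions of hyperbolic groups can be computed by the algorithms of Dahmani and Guirardel \cite{DG}, Dahmani and Touikan \cite{DT} and Barrett \cite{Bar}. For free groups relative to cyclic subgroups there is the algorithm of Cashen \cite{Cas}, which builds on work of Cashen and Macura \cite{CM}. We know of no time bound for any of these problems that improves on \cite{SK20}. Grushko decompositions of graphs of free groups were computed by Diao and Feighn \cite{DF}, and in polynomial time, for cyclic edge groups, by Suraj Krishna \cite{SK23}.

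\subsection{Separating lines and wide paths}
A cyclic splitting gives a line along which a generalised Whitehead graph is disconnected. Such a line partitions the cycles passing over each of its edges. This point of view comes from \cite{CM,Cas,SK20}, and both \cite{CM} and \cite{SK20} bound the length of a splitting element by applying the pigeonhole principle to these partitions. There are exponentially many partitions, and a search through all cycles up to the resulting length costs a second exponential.

Our starting point is that the partitions coming from two diverging paths never cross (Lemma~\ref{lem:diverge}). The relevant partitions at an edge therefore fit into one tree of linear size. Tutte's decomposition of the Whitehead graphs gives these trees for paths with one turn. A further Tutte decomposition passes from $k$ turns to $2k$ turns in linear time, and $O(\log m)$ such steps suffice (Section~\ref{sec:doubling}). The doubling is modelled on the string algorithm of Karp, Miller and Rosenberg \cite{KMR}. Trees matched across paired vertices of a graph are also used in planarity testing \cite{BFR}.

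\subsection{Obtaining a JSJ complex}
In Section~\ref{sec:complex} we thicken each edge by its tree and each vertex by a cactus of $2$-edge cuts. The resulting complex plays the role of the opened-up spaces of \cite{SK20}, and resembles Guirardel's core \cite{Gui}. It is the union of a surface and a graph, each component of which is a circle or is rigid. A parity argument, which does not use hyperbolicity, shows that this gives a JSJ decomposition.

In Section~\ref{sec:general} we reduce an arbitrary input to the Brady-Meier case. The moves are the classical unfoldings at cut vertices (see \cite{DF,Wil,SK23}). What we add is a way to carry them out in nearly linear time.

\section{The setup}\label{sec:setup}

\subsection{Patterns}
Graphs may have loops and multiple edges. The reverse of an oriented edge $x$ is $\bar x$. A graph is \emph{$2$-connected} if it is connected and has at least two edges, no loop and no cut vertex. Its vertices then have valence at least two.

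A \emph{pattern} is a finite graph $\Gamma$ with a combinatorial immersion $w\colon S\to\Gamma$, where $S$ is a finite disjoint union of subdivided circles. The edges of $S$ are \emph{strands} and its vertices are \emph{corners}. Let $L_e$ be the set of strands over an edge $e$, and write $L_x=L_{\bar x}=L_e$ if $x$ is an orientation of $e$.

The \emph{link}, or Whitehead graph, $W_v$ of a vertex $v$ has a vertex for each oriented edge leaving $v$. It has an edge for each corner over $v$, joining the two directions in which $S$ leaves that corner. It has no loops, and its edges at $x$ are indexed by $L_x$.

\begin{defn}\label{def:complex}
A \emph{pattern complex} is a connected space $X$ obtained from a pattern by choosing disjoint pairs of circles of $S$ and attaching an annulus, or \emph{tube}, to $\Gamma$ along each pair. The unpaired circles are \emph{marked}, and $\cH$ is the family of cyclic subgroups of $\pi_1(X)$ that they define. The pattern and the complex are \emph{Brady-Meier} if every link is $2$-connected.
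\end{defn}

The components of $\Gamma$ are the \emph{vertex graphs}. We regard a tube as one transversal edge and one $2$-cell; its two circles may have different lengths. The Brady-Meier tubular graphs of graphs of \cite{SK20} are Brady-Meier pattern complexes.

\subsection{Partitions and trees}
The \emph{join} of two partitions of a finite set $L$ is their finest common coarsening. Two partitions are \emph{compatible} if $L$ is the union of a part of one and a part of the other. Coarsenings of compatible partitions are compatible. A partition with at least three parts is not compatible with itself.

\begin{lemma}\label{lem:count}
Let $Q_1,\dots,Q_t$ be pairwise compatible partitions of a set with $r\ge2$ elements, each with at least three parts. Then $\sum_j(|Q_j|-2)\le r-2$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear. Fix an element, and let $U_j$ be the complement of the part of $Q_j$ containing it. For $i\ne j$, compatibility means that $U_i$ and $U_j$ are disjoint, or that $U_i$ lies in a part of $Q_j$ contained in $U_j$, or the same with $i,j$ exchanged. Choose $U_i$ of least cardinality. It lies in a single part of every other $Q_j$. Discard $Q_i$ and identify $U_i$ to a point. This lowers $r$ by $|U_i|-1\ge|Q_i|-2$ and leaves at least two elements, so induction applies.
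\end{proof}

For $|L|\ge2$, an \emph{$L$-tree} is a finite tree with leaf set $L$ and no vertex of valence two. It has at most $2|L|-3$ edges. Its other vertices are \emph{nodes}. Removing a node, or the midpoint of an edge, divides the tree into \emph{branches}. The induced partition of $L$ is the \emph{partition of} that node or edge.

\subsection{Two decompositions of finite graphs}
Let $a\neq b$ be vertices of a $2$-connected graph $W$. An \emph{$\{a,b\}$-bridge} is a component of the topological space $W\setminus\{a,b\}$. Every bridge has edges at both $a$ and $b$. So the bridges partition the set $E_a$ of edges at $a$, and likewise $E_b$, and they match the parts of the two partitions.

\begin{lemma}\label{lem:tutte}
In time linear in the size of $W$, one can compute an $E_a$-tree $\theta_a$ for every vertex $a$, with the following property. The partition of $E_a$ by the $\{a,b\}$-bridges is that of an edge of $\theta_a$ if there are exactly two bridges, and that of a node if there are at least three. In the same time one can list all pairs $\{a,b\}$ with at least three bridges, with their nodes in $\theta_a$ and $\theta_b$ and the matching between the edges at these nodes.
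\end{lemma}

\begin{proof}
This is clear if $W$ has two edges. Otherwise we use Tutte's decomposition \cite{Tut,CE}, which is computable in linear time \cite{HT,GM}. It is a tree whose leaves are the edges of $W$. Each node carries a \emph{skeleton}, a graph on some vertices of $W$, which is a bond (two vertices joined by at least three edges), a cycle, or a simple $3$-connected graph. The edges of the skeleton correspond to the tree edges at the node. The ends of a skeleton edge are the two vertices shared by the subgraphs of $W$ on the two sides of the tree edge. The pairs with at least three bridges are exactly the vertex pairs of the bonds, and the bridges are then the branches at the node. If a pair has exactly two bridges, these are the two sides of a tree edge, or come from the two arcs into which the pair divides a cycle skeleton.

The subtree spanned by $E_a$ has as its nodes those whose skeleton contains $a$, and the valence of such a node in the subtree is the valence of $a$ in the skeleton. Let $\theta_a$ be this subtree with its vertices of valence two suppressed. The assertions follow, since the skeleta have linear total size.
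\end{proof}

A \emph{cactus} is a connected graph in which every edge lies on exactly one cycle; loops count as cycles.

\begin{fact}[\cite{Din,GI}]\label{fact:cactus}
Let $H$ be a finite connected graph that no single edge disconnects. Identify two vertices whenever no two edges separate them. The quotient is a cactus and can be computed in linear time. Two distinct edges disconnect $H$ if and only if they lie on a common cycle of the cactus.
\end{fact}

\section{Separating lines}\label{sec:lines}

We begin with two standard observations on actions.

\begin{lemma}\label{lem:actions}
\leavevmode
\begin{enumerate}
\item Let a group $K$ act on a tree $U$ and, with finitely many orbits, on a set $\mathcal E$. Let $\alpha,\beta$ be equivariant maps from $\mathcal E$ to the vertices of $U$, and let $\varepsilon$ be an edge of $U$. The elements $z$ for which $\varepsilon$ separates $\alpha(z)$ from $\beta(z)$ form finitely many orbits under the stabiliser of $\varepsilon$.
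\item Let a cyclic group $C$ act on a tree without inversions. Let $M$ be a nonempty invariant union of edges, with no leaves and with finitely many orbits of edges. Then $M$ is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the pairs consisting of an element $z$ and an edge of $[\alpha(z),\beta(z)]$ form finitely many $K$-orbits. For (2), every edge of $M$ lies on a line contained in $M$. Moreover $M$ stays within bounded distance of a fixed point or of an axis of $C$. So $C$ has an axis, and it is the only line in $M$.
\end{proof}

Consider a pattern on a connected graph, with fundamental group $F$ and universal cover $T$. Let $\cL$ be the set of components of the pull-back of $S$ to $T$. We call its members \emph{lines}, although two of them may have the same image in $T$.

Given a colouring $c\colon\cL\to\{0,1\}$, an edge of $T$ is \emph{mixed} if it lies on lines of both colours. Let $M(c)$ be the union of the mixed edges.

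\begin{defn}
The pattern is \emph{tight} if every edge lies on a line and, for every nonconstant $c$, the forest $M(c)$ is nonempty and has no leaves. A \emph{wall} is a colouring for which $M(c)$ is a bi-infinite geodesic. It is \emph{trivial} if one colour is carried by a single member of $\cL$. The pattern is \emph{rigid} if it is tight, $T$ is not a line, and every wall is trivial.
\end{defn}

\begin{lemma}\label{lem:tight}
A connected Brady-Meier pattern is tight.
\end{lemma}

\begin{proof}
A colouring of $\cL$ colours the edges of each link of $T$. The mixed edges at a vertex are the vertices of its link that meet both colours. If no edge is mixed, each link is monochromatic because it is connected, and so the colouring is constant. If exactly one edge at some vertex were mixed, it would be a cut vertex of the link.
\end{proof}

\begin{lemma}\label{lem:rigid}
A rigid pattern has the following properties.
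\begin{enumerate}
\item If $F$ acts on a tree $U$ with cyclic edge stabilisers, and the stabilisers of all lines are elliptic, then $F$ is elliptic.
\item Suppose that the vertices of $T$ are given two colours, with only finitely many edges joining different colours. Then the number of lines whose two ends have different colours is either zero or at least three.
\item Distinct lines have distinct images in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If not, some $g\in F$ is hyperbolic in $U$. Choose an edge $\varepsilon$ on its axis and an equivariant map from $\cL$ to the vertices of $U$. Colour each line by the side of $\varepsilon$ on which its image lies. Translating one line by powers of $g$ shows that both colours occur infinitely often. Apply Lemma~\ref{lem:actions}(1) to the triples formed by an edge of $T$ and two lines through it. It shows that the mixed edges form finitely many orbits under the stabiliser of $\varepsilon$. By tightness and Lemma~\ref{lem:actions}(2), the colouring is a wall. It is not trivial, a contradiction.

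(2) Suppose there are $j\in\{1,2\}$ such lines. Give them colour $0$, and give every other line the colour of its ends. Let $T_0$ be a finite subtree containing the edges that join different colours. The vertices in each component of $T\setminus T_0$ have one colour, and both colours occur. The tree $T$ is cocompact, has no leaves and is not a line, so each component has infinitely many ends. It therefore meets infinitely many lines, and contains all but finitely many of them. Hence both colours occur infinitely often in $\cL$.

A mixed edge outside $T_0$ lies on one of the $j$ lines, in a component of colour $1$. So the mixed edges lie in the union of $T_0$ and $j$ rays. By tightness, $j=2$ and the colouring is a nontrivial wall, a contradiction.

(3) If two lines had the same image, then by tightness colouring only these two with $1$ would give a nontrivial wall.
\end{proof}

\section{Wide paths}\label{sec:wide}

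In Sections~\ref{sec:wide}--\ref{sec:complex} we fix a Brady-Meier pattern with $m$ strands. A \emph{path} is a reduced edge path $\pi=(x_i)$ in $\Gamma$, finite or infinite. The path $(x_0,\dots,x_k)$ has $k$ \emph{turns}. At the turn from $x_{i-1}$ to $x_i$, the edges $\bar x_{i-1}$ and $x_i$ are distinct vertices of one link.

\begin{defn}
A \emph{colouring of $\pi$} is a sequence of maps $c_i\colon L_{x_i}\to\{0,1\}$ such that, at each turn, some colouring of the $\{\bar x_{i-1},x_i\}$-bridges restricts to $c_{i-1}$ on the edges at $\bar x_{i-1}$ and to $c_i$ on the edges at $x_i$.
\end{defn}

Any one $c_i$ determines the others, and colourings are closed under complement and pointwise maximum. So there is a partition $P_i(\pi)$ of $L_{x_i}$ such that the maps $c_i$ that occur are exactly those that are constant on its parts. The parts for different $i$ correspond bijectively. Their number is the \emph{width} of $\pi$, and $\pi$ is \emph{wide} if its width is at least three. We write $P(\pi)=P_0(\pi)$.

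Extending a path coarsens its partitions. More precisely, suppose that $\pi_1$ ends with $y$ and $\pi_2$ starts with $y$, and let $\pi_1*\pi_2$ be the path obtained by overlapping them along $y$. Its partition of $L_y$ is the join of $P(\bar\pi_1)$ and $P(\pi_2)$.

A wall $c$ restricts to a nonconstant colouring of the bi-infinite path $M(c)$. Indeed, in the link at a vertex of $M(c)$ only two vertices meet both colours, so their bridges are monochromatic.

\begin{lemma}[Divergence lemma]\label{lem:diverge}
If $\pi$ and $\pi'$ start with the same edge and neither is an initial segment of the other, then $P(\pi)$ and $P(\pi')$ are compatible.
\end{lemma}

\begin{proof}
Let $y$ be the last edge of the common initial segment, and let $b\neq b'$ be the next edges of $\pi$ and $\pi'$. Put $a=\bar y$, and let $W$ be the link containing $a,b,b'$. Since $W-a$ is connected, every edge at $a$ starts a path that does not return to $a$ and that stops on first reaching $\{b,b'\}$. So every edge at $a$ lies in the $\{a,b\}$-bridge containing $b'$ or in the $\{a,b'\}$-bridge containing $b$.

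Hence $L_y$ is the union of a part for $\pi$ and a part for $\pi'$. Let $c,c'$ be the colourings of $\pi,\pi'$ that are the indicators of these parts. On the common initial segment, $\max(c,c')$ is a colouring that equals $1$ on $L_y$. So it also equals $1$ on $L_{x_0}$.
\end{proof}

\begin{lemma}\label{lem:stable}
Every wide path with at least $4m$ turns is a subpath of a bi-infinite path of the same width.
\end{lemma}

\begin{proof}
Let $\Psi_k$ be the sum of $2\,\mathrm{width}(\pi)-5$ over the wide paths with $k$ turns. The terms are positive. An edge $x$ has width $|L_x|$, so $\Psi_0\le4m$.

Let $\pi$ be wide, of width $r$. Suppose it has $t$ wide extensions by one final edge, of widths $r_1,\dots,r_t$. Their partitions coarsen $P(\pi)$ and are pairwise compatible by Lemma~\ref{lem:diverge}. Apply Lemma~\ref{lem:count} to the set of parts of $P(\pi)$. For $t\geq1$ it gives
\[\sum_j(2r_j-5)\le 2(r-2)-t\le 2r-5 .\]
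For $t=0$ the sum is zero. So the sum is at most $2r-5$, with equality only if $t=1$ and $r_1=r$.

Thus $\Psi_k$ is nonincreasing, and $\Psi_{k+1}=\Psi_k$ for some $k\le4m$. For this $k$, every wide path with $k$ turns has exactly one wide extension by a final edge, and the extension has the same width. Reversing paths gives the same statement for an initial edge.

Iterating, we extend each wide path with $k$ turns to a bi-infinite path whose subpaths with $k$ or $k+1$ turns all have one width. Colourings extend from each such subpath to the next, so the bi-infinite path has that width too. A longer wide path has only wide subpaths, so by uniqueness it lies in one of these bi-infinite paths. Its width is then the same.
\end{proof}

\section{A doubling algorithm}\label{sec:doubling}

This section proves the following.

\begin{prop}\label{prop:trees}
In time $O(m\log m)$ one can compute an $L_e$-tree $\sigma_e$ for every edge $e$ of $\Gamma$, with the following property.
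\begin{itemize}
\item[$(\star)$] Let $\ell=(x_i)$ be a bi-infinite path and let $x_i$ be an orientation of $e$. Then $P_i(\ell)$ is the partition of an edge of $\sigma_e$ if $\ell$ has width two, and of a node of $\sigma_e$ if $\ell$ is wide.
\end{itemize}
\end{prop}

\begin{defn}
A \emph{chart of level $k$} consists of an $L_x$-tree $\tau_x$ for each oriented edge $x$, such that for every path $\pi$ with $k$ turns that starts with $x$:
\begin{enumerate}
\item if $\pi$ has width two, then $P(\pi)$ is the partition of an edge of $\tau_x$;
\item if $\pi$ is wide, then $P(\pi)$ is the partition of a node $\nu(\pi)$ of $\tau_x$.
\end{enumerate}
The nodes $\nu(\pi)$ are labelled as such. Each carries a pointer to $\nu(\bar\pi)$, and the bijection between the edges at these two nodes given by the correspondence of parts.
\end{defn}

By Lemma~\ref{lem:diverge}, distinct wide paths have distinct nodes. The paths themselves are not stored, so a chart has size $O(m)$ whatever its level. Applying Lemma~\ref{lem:tutte} to the links gives a chart of level one, with $\tau_x=\theta_{\bar x}$.

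\begin{lemma}\label{lem:double}
A chart of level $2k$ can be computed from a chart of level $k$ in time $O(m)$.
\end{lemma}

\begin{proof}
For each edge $y$, subdivide the edges of $\tau_y$ and $\tau_{\bar y}$ at their midpoints and glue the two trees along their leaves. Call the result $H_y=H_{\bar y}$. It is $2$-connected, because every branch of either tree contains a leaf and $|L_y|\ge2$. If $\mu$ is a node of $\tau_{\bar y}$ and $q$ is a node or midpoint of $\tau_y$, then the $\{\mu,q\}$-bridges of $H_y$ correspond to the parts of the join of the partitions of $\mu$ and $q$. Apply Lemma~\ref{lem:tutte} to all the graphs $H_y$. Their total size is $O(m)$.

Let $\pi_1$ be a wide path with $k$ turns, with first edge $x$ and last edge $y$. Put $\mu=\nu(\bar\pi_1)$, a vertex of $H_y$. The stored bijection identifies the leaves of $\theta_\mu$ with the edges of $\tau_x$ at $\nu(\pi_1)$. Replace the node $\nu(\pi_1)$ by $\theta_\mu$, identifying these edges with the edges of $\theta_\mu$ at its leaves. Doing this at all labelled nodes gives $L_x$-trees $\tau'_x$, in which the old edges survive with their partitions.

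Let $\pi=\pi_1*\pi_2$ have width at least two, where $\pi_1$ and $\pi_2$ have $k$ turns each and overlap along $y$. If $\pi_1$ has width two, then $P(\pi)=P(\pi_1)$ is the partition of an old edge. Otherwise $\pi_1$ is wide; let $\mu=\nu(\bar\pi_1)$. The partition $P(\pi_2)$ is that of a node or midpoint $q$ of $\tau_y$. So $P(\pi)$ is obtained by grouping the parts of $P(\pi_1)$ according to the $\{\mu,q\}$-bridges. By Lemma~\ref{lem:tutte}, it is the partition of an edge or a node of $\theta_\mu\subset\tau'_x$, as required.

Finally, the wide paths with $2k$ turns correspond exactly to the pairs $(\mu,q)$ of labelled nodes of $\tau_{\bar y}$ and $\tau_y$ that have at least three bridges. For such a pair, $\nu(\pi)$ lies in $\theta_\mu$ and $\nu(\bar\pi)$ lies in $\theta_q$. The list in Lemma~\ref{lem:tutte} therefore supplies the new labels, pointers and bijections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
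After $O(\log m)$ doublings we have a chart of some level $k\ge4m$. Choose an orientation $x$ of each edge $e$ and put $\sigma_e=\tau_x$.

To check $(\star)$, we may reverse and reindex $\ell$ so that $x_0=x$. Let $\pi=(x_0,\dots,x_k)$. If $\pi$ has width two, then $P(\ell)=P(\pi)$ and we are done. Otherwise Lemma~\ref{lem:stable} extends $\pi$ to a bi-infinite path $\ell'$ with $P(\ell')=P(\pi)$, the partition of $\nu(\pi)$. If $\ell=\ell'$, we are done again.

If $\ell\ne\ell'$, the two paths diverge in one of the two directions from $x_0$. By Lemma~\ref{lem:diverge}, $L_x=A\cup A'$ for a part $A$ of $P(\ell)$ and a part $A'$ of $P(\pi)$. The complement of $A$ is a nonempty union of parts of $P(\pi)$, so it equals $A'$. Thus $P(\ell)=\{A,A'\}$ is the partition of an edge at $\nu(\pi)$.
\end{proof}

\section{Constructing a JSJ complex}\label{sec:complex}

We now prove Theorem~\ref{thm:bm}. Every step of this section takes time $O(m)$.

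\subsection{Pruning}
For a vertex $v$ of $\Gamma$, take a copy $\sigma_x$ of $\sigma_e$ for every oriented edge $x$ leaving $v$, where $e$ is the underlying edge. Each corner over $v$ determines a leaf in two of these trees; identify these two leaves. Call the resulting graph $\hW_v$. It is $W_v$ with each vertex blown up to a tree, and the corners are vertices of valence two. Each edge of $\sigma_e$ has two copies in these graphs, one at each end of $e$.

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item Removing one or two edges of a single tree $\sigma_x$ does not disconnect $\hW_v$.
\item Suppose that a colouring of a turn $(x,y)$ at $v$ induces the partitions of an edge $f$ of $\sigma_{\bar x}$ and an edge $f'$ of $\sigma_y$. Then it extends to a colouring of the vertices of $\hW_v$ in which only $f$ and $f'$ join different colours. In particular, $\{f,f'\}$ disconnects $\hW_v$.
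\end{enumerate}
\end{lemma}

\begin{proof}
(1) The union of the other trees is connected, because $W_v-x$ is, and it contains all leaves of $\sigma_x$. Each remaining piece of $\sigma_x$ contains one of these leaves, since nodes have valence at least three.

(2) Give each corner, and each tree other than $\sigma_{\bar x}$ and $\sigma_y$, the colour of its bridge. In those two trees, give each side of $f$ and of $f'$ the colour of its leaves.
\end{proof}

By (1), Fact~\ref{fact:cactus} applies to $\hW_v$. Let $C_v$ be its cactus.

\begin{procedure}\label{proc:prune}
While some edge of some $\sigma_e$ has a copy that lies in no disconnecting pair of edges, contract that edge of $\sigma_e$, and hence both of its copies.
\end{procedure}

After a contraction, the disconnecting pairs are the old ones that avoid the contracted edges. So it is enough to keep track of how many edges remain on each cycle of each cactus, and the procedure takes linear time. An edge at a leaf is never contracted, since the two edges at a corner form a disconnecting pair. The trees therefore remain $L_e$-trees.

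Property $(\star)$ also survives. Take a bi-infinite path of width at least two, and the colouring given by one of its parts. By $(\star)$ this selects a sequence of tree edges. By Lemma~\ref{lem:cuts}(2), consecutive edges of the sequence form disconnecting pairs, so none of them can be the first to be contracted. For a wide path, this applies to all edges at the nodes given by $(\star)$.

From now on $\sigma_e$, $\hW_v$ and $C_v$ refer to the pruned objects. Each cycle of $C_v$ has length at least two, and its edges come from distinct trees. It follows that each $\sigma_x$ embeds in $C_v$: otherwise some path in $\sigma_x$ would close up, and its image would contain a whole cycle.

\subsection{The opened-up complex}
Fill each cycle of $C_v$ with a polygon, obtaining a contractible complex $D_v$. Let $Y$ be the graph of spaces over $\Gamma$ with vertex spaces $D_v$ and edge spaces $\sigma_e$. All these spaces are contractible, so the projection $p\colon Y\to\Gamma$ is a homotopy equivalence.

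Let $N\subset Y$ be the graph formed by the vertices of the cacti and the edges $\{z\}\times[0,1]$, for $z$ a vertex of some $\sigma_e$. Each cactus edge lies on exactly one polygon and exactly one square $f\times[0,1]$, where $f$ is a tree edge. Gluing the polygons and squares along cactus edges therefore gives a compact surface $\Sigma$, and $Y$ is obtained by attaching $\Sigma$ to $N$ along $\partial\Sigma$.

\begin{lemma}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item The maps $N\to\Gamma$, $\partial\Sigma\to\Gamma$ and $\partial\Sigma\to N$ are immersions.
\item Every component of $\Sigma$ has nonpositive Euler characteristic, and $\partial\Sigma$ has length at most $4m-6E$.
\item Some components of $N$ form a copy of $S$, on which $p$ restricts to $w$. The boundary $\partial\Sigma$ passes once over each edge of $S$, and at least three times over every other edge of $N$.
\end{enumerate}
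\end{lemma}

\begin{proof}
For (1), each $\sigma_x$ embeds in $C_v$, and consecutive sides of a polygon come from distinct trees. For (2), each polygon has at least two sides, and there are at most $\sum_e(2|L_e|-3)=2m-3E$ squares. For (3), a corner has valence two in $\hW_v$, so it is identified with no other vertex in $C_v$. Thus the corners and the leaves of the trees give the copy of $S$. The other edges of $N$ come from nodes.
\end{proof}

By (1) and (2), the circles of $\partial\Sigma$ are $\pi_1$-injective in both $N$ and $\Sigma$. Each component of $N$, together with the circles attached to it, is a pattern.

\begin{prop}\label{prop:pieces}
Every component $N_0$ of $N\setminus S$ is a circle or a rigid pattern.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is connected. Lift $p$ to a map $\wt Y\to T$ of universal covers. Its fibre over the midpoint of an edge $e$ of $T$ is a tree, again written $\sigma_e$, whose leaves are the members of $\cL$ through $e$. Let $\wt N_0$ be a component of the preimage of $N_0$, and let $\cL_0$ be the set of boundary lines attached to it. By Lemma~\ref{lem:Y}(1), $\wt N_0$ embeds in $T$. Assume that it is not a line.

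\emph{Step 1: extending colourings.} The space $\wt Y$ is a tree of spaces, made of lifts of the components of $N$ and $\Sigma$. So the components of $\wt Y\setminus\wt N_0$ correspond bijectively to the members of $\cL_0$. Each member of $\cL$ lies in one such component. A colouring $c$ of $\cL_0$ therefore induces a colouring $\hat c$ of $\cL$.

If $\sigma_e$ misses $\wt N_0$, all its leaves receive the same colour. Otherwise it meets $\wt N_0$ in a single node $\nu_e$. The branches at $\nu_e$ correspond to the members of $\cL_0$ over $e$, and the leaves of each branch receive the colour of that member. Hence $M(\hat c)=M(c)$, and $\hat c$ is nonconstant if $c$ is. By Lemma~\ref{lem:tight}, the pattern on $N_0$ is tight.

Now let $c$ be a wall and put $\ell=M(c)$. Then $\hat c$ is a wall, so it gives a nonconstant colouring of the path $\ell$. For each edge $e$ of $\ell$, let $s_e$ be the resulting partition of $L_e$ into two parts. Both parts are unions of branches at $\nu_e$.

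\emph{Step 2: each $s_e$ is the partition of an edge $f_e$ at $\nu_e$.} Suppose first that $\ell$ has width two. By $(\star)$, $s_e$ is the partition of an edge. This edge is incident to $\nu_e$, since otherwise one part of $s_e$ would be a proper subset of the leaves of a branch at $\nu_e$.

Suppose next that $\ell$ has width $r\geq3$. By $(\star)$, its partitions are those of nodes $\mu_e$. Consider a turn of $\ell$ at a vertex $v$, with corresponding nodes $\mu,\mu'$ in $\hW_v$. Apply Lemma~\ref{lem:cuts}(2) to each of the $r$ parts. It divides the vertices other than $\mu,\mu'$ into $r$ sets, each attached to the rest of $\hW_v$ only by one edge at $\mu$ and one at $\mu'$. Each set spans a connected subgraph, because no single edge disconnects $\hW_v$. So $\mu$ and $\mu'$ are joined by $r$ edge-disjoint paths, while two edges separate them from any other vertex. Thus $\{\mu,\mu'\}$ is a vertex of $C_v$, and it has valence two in $N$.

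The nodes $\mu_e$ therefore trace out a whole component of the preimage of $N$, and this component is a line. It is not $\wt N_0$, so $\mu_e\ne\nu_e$ for every $e$. Let $A$ be the set of leaves of the branch at $\nu_e$ containing $\mu_e$, and $A'$ that of the branch at $\mu_e$ containing $\nu_e$. These sets cover $L_e$, and each lies in a part of $s_e$. So $s_e=\{A,A'\}$, the partition of an edge at $\nu_e$.

\emph{Step 3: the wall is trivial.} By Lemma~\ref{lem:cuts}(2), the squares $f_e\times[0,1]$ for consecutive edges of $\ell$ are attached to a common polygon. So they all lie in one lift of a component of $\Sigma$, and each has a side in $\wt N_0$. In the tree of spaces, this lift is attached to $\wt N_0$ along a single line $\lambda\in\cL_0$. Hence $\lambda$ has image $\ell$, and over each edge of $\ell$ its colour differs from that of every other member of $\cL_0$. Changing the colour of $\lambda$ leaves no mixed edge, so by tightness it makes the colouring constant. Thus $c$ is trivial.
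\end{proof}

\subsection{The JSJ tree}
Attach the tubes of $X$ to $Y$ along $S$, obtaining a complex $Z$. The map $p$ extends to a homotopy equivalence $Z\to X$. Put $G=\pi_1(Z)$. By Lemma~\ref{lem:Y}(3), the union $\Sigma^*$ of $\Sigma$ and the tubes is a surface, and its components have nonpositive Euler characteristic. Let $N^*$ be $N$ without the circles that bound tubes. Then $Z$ is obtained by attaching $\Sigma^*$ to $N^*$ along its boundary. Each component of $N^*$ is of one of three kinds:
\begin{enumerate}
\item a marked circle;
\item a circle covered at least three times by $\partial\Sigma^*$;
\item a rigid pattern.
\end{enumerate}

If $N^*$ is empty, then $Z$ is a closed aspherical surface. In that case $G$ is one-ended and its JSJ decomposition is trivial \cite{GL17}. Assume from now on that $N^*$ is nonempty. Let $B$ be the Bass-Serre tree of the decomposition of $Z$ along $\partial\Sigma^*$. Its edges are the boundary lines in $\wt Z$, and each edge joins a \emph{graph vertex} to a \emph{surface vertex}.

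\begin{prop}\label{prop:elliptic}
The stabilisers of the edges and of the graph vertices of $B$ are elliptic in every cyclic tree $U$ relative to $\cH$.
\end{prop}

\begin{proof}
It suffices to treat the edges. Indeed, the group of a circle contains an edge group with finite index, and Lemma~\ref{lem:rigid}(1) deals with rigid patterns.

Suppose that the stabiliser of a boundary line $\lambda_0$ is hyperbolic in $U$. Let $\varepsilon$ be an edge of its axis, with stabiliser $C$. Choose an equivariant map from the vertices of $\wt Z$ to those of $U$ that is constant on each lift of a marked circle. This is possible because $U$ is relative to $\cH$. Colour each vertex of $\wt Z$ by the side of $\varepsilon$ on which its image lies, and pull the colouring back to the vertex spaces. Call an edge \emph{bichromatic} if its endpoints have different colours. By Lemma~\ref{lem:actions}(1), the bichromatic edges in the disjoint union of the vertex spaces form finitely many $C$-orbits.

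Call a boundary line \emph{odd} if it has a finite odd number of bichromatic edges. Let $O\subset B$ be the union of the odd lines, viewed as edges of $B$. The line $\lambda_0$ is odd, since its two ends are sent towards the two ends of the axis. The forest $O$ is $C$-invariant and has finitely many orbits of edges. Moreover $C$ acts freely on its edges, because a nontrivial translation of a line preserves no finite nonempty set.

Let $u$ be a vertex of $O$. If a nontrivial element of $C$ fixes $u$, then $u$ has infinite valence in $O$. Otherwise the vertex space of $u$ has only finitely many bichromatic edges, and there are two cases.

If $u$ is a surface vertex, each $2$-cell has an even number of bichromatic sides. Summing over the $2$-cells shows that the number of bichromatic boundary edges is even. So $u$ has even valence in $O$.

If $u$ is a graph vertex, it is not of kind (1), by our choice of map. If it is of kind (2), all its boundary lines have the same image, so they are all odd, and there are at least three. If it is of kind (3), it has at least three odd lines by Lemma~\ref{lem:rigid}(2).

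Thus $O$ has no leaves, and it is a line by Lemma~\ref{lem:actions}(2). But every edge of $O$ has a graph vertex as an endpoint, and that vertex has valence at least three in $O$. This is a contradiction.
\end{proof}

\begin{fact}[{\cite[Section 5.1]{GL17}}]\label{fact:surface}
Let $R$ be a compact hyperbolic surface with geodesic boundary, possibly nonorientable. Suppose that $\pi_1(R)$ acts on a tree with no global fixed point, with cyclic edge stabilisers and with elliptic boundary subgroups. Then its minimal subtree is dual to a nonempty family of disjoint simple closed geodesics in the interior of $R$. Moreover, every simple closed geodesic $\gamma$ in the interior is crossed by another one, and $\gamma$ is hyperbolic in the splitting dual to the latter.
\end{fact}

Here the splitting dual to a one-sided geodesic is taken along the boundary of a M\"obius band around it.

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
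By Proposition~\ref{prop:elliptic}, $B$ is universally elliptic and its graph vertices are rigid. Let $U$ be any universally elliptic tree, and $R$ a component of $\Sigma^*$. The boundary subgroups of $R$ are elliptic in $U$. If $R$ is an annulus or a M\"obius band, so is $\pi_1(R)$.

Otherwise $R$ is hyperbolic. If $\pi_1(R)$ were not elliptic in $U$, then by Fact~\ref{fact:surface} a nontrivial power of a simple closed geodesic $\gamma$ would fix an edge of $U$. Cutting $Z$ along a geodesic that crosses $\gamma$ gives a cyclic tree relative to $\cH$ in which $\gamma$ is hyperbolic. This contradicts the universal ellipticity of $U$. Hence $B$ is a JSJ tree.

A tree relative to $\cH$ with trivial edge stabilisers is universally elliptic. So each vertex stabiliser of $B$, being infinite, fixes exactly one of its vertices. Adjacent stabilisers have infinite intersection and fix the same vertex, which is then fixed by $G$. Thus $G$ is one-ended relative to $\cH$.

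The length bound is Lemma~\ref{lem:Y}(1),(2). Collapsing spanning trees in $N^*$ gives bases for the graph vertex groups, and words of total length $O(m)$ for the edge groups. One traversal of $\Sigma^*$ finds the Euler characteristic and orientability of each component and the orientations of its boundary circles. This gives standard presentations of the surface groups, of total size $O(m)$. Only Proposition~\ref{prop:trees} takes more than linear time.
\end{proof}

\section{The general case}\label{sec:general}

Theorem~\ref{thm:main} will follow from Theorem~\ref{thm:bm} and the next result.

\begin{prop}\label{prop:unfold}
Let $X$ be a pattern complex of size $n$. In time $O(n\log^3n\,(\log\log n)^2)$ one can compute a complex of size $O(n)$, homotopy equivalent to $X$ by a map respecting the marked cycles, that consists of disjoint pieces joined by arcs. Each piece is a point, a circle traversed once by a marked cycle, or a Brady-Meier pattern complex.
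\end{prop}

We use the following data structures.

\begin{theorem}[{\cite[Theorem 1]{HNRS} and \cite{HLT}}]\label{thm:dynamic}
A graph on $O(n)$ vertices can be maintained deterministically under insertions and deletions of edges, in amortised time $O(\log^2n\,(\log\log n)^2)$ per operation, so that the following queries are answered within the same bound. Are two given vertices connected? If so, return a vertex that separates them, or report that there is none.
\end{theorem}

\subsection{The moves}
Let $W$ be the disjoint union of the links. We keep every link connected, so that the vertices of $\Gamma$ are the components of $W$. To arrange this at the start, replace each vertex by one vertex for each component of its link, and join these by a tree of \emph{arcs}. Arcs are kept separately from $\Gamma$. The position of an end of an arc is recorded by naming a vertex of the corresponding link.

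\emph{Unfolding.} Let $x$ be a cut vertex of a link $W_v$, and $K$ a component of $W_v-x$. Let $A\subset L_x$ index the edges from $x$ to $K$. Replace the edge $x$ of $\Gamma$ by two edges $x_1,x_2$ carrying $A$ and $L_x\setminus A$. In $W$ this first splits $x$, which divides $W_v$ into two links, and then splits $\bar x$. If $\bar x_1$ and $\bar x_2$ end up in different links, join the corresponding vertices of $\Gamma$ by a new arc. Ends of arcs recorded at $x$ or $\bar x$ pass to $x_2$ or $\bar x_2$.

Collapsing the new arc, if there is one, and folding $x_1$ with $x_2$ recovers the old graph and its cycles. The fold is a homotopy equivalence, because $x_1$ and $x_2$ have the same terminal vertex and distinct initial vertices.

\emph{Collapse.} Suppose that an edge $e$ carries exactly one strand, and that this strand belongs to a tube. Collapse the $2$-cell of the tube through the middle of $e$. Its transversal edge becomes an arc, and the two stubs of $e$ become edges without strands. Both circles of the tube disappear from $S$. Delete their corners from $W$ one at a time, adding an arc whenever a deletion disconnects a link. This is again a homotopy equivalence.

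An unfolding refines the partition of the strands into the sets $L_e$, so there are at most $n$ unfoldings. Each corner is deleted at most once. Thus $W$ undergoes $O(n)$ vertex splittings and edge deletions, and the complex always has size $O(n)$.

Suppose that no move applies. Then each link is a single vertex, a single edge, or $2$-connected. Regard the edges without strands as arcs. The vertices $x$ and $\bar x$ of $W$ have the same valence. So each remaining component of $\Gamma$ is a point, is Brady-Meier, or is a circle traversed once by a single cycle. In the last case the cycle is marked, since no collapse applies. This is the form required in Proposition~\ref{prop:unfold}.

\subsection{Finding the moves}

\begin{proof}[Proof of Proposition~\ref{prop:unfold}]
Collapses are found by keeping count of the strands on each edge. To find cut vertices, store the simple graph underlying $W$ in the structure of Theorem~\ref{thm:dynamic}, keeping edge multiplicities in a search tree. For each link keep a list of \emph{flagged} vertices, subject to the following condition.
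\begin{itemize}
\item[$(*)$] For every vertex $c$ of a link $W_v$, each component of $W_v-c$ contains a flagged vertex.
\end{itemize}
Initially all vertices are flagged. When a vertex is split, flag the two new vertices, and when an edge is deleted, flag its endpoints. This preserves $(*)$. Indeed, a component as in $(*)$ that contains neither of these two vertices was already such a component before the change.

To examine a link, choose three of its flagged vertices, or all of them if there are fewer. Ask whether some vertex separates two of the chosen ones. If so, unfold as described below. If not, and three were chosen, unflag one of them. This preserves $(*)$, because for any other vertex $c$, one of the remaining two lies in the same component of $W_v-c$ as the unflagged one. If not, and at most two were chosen, then by $(*)$ the link has no cut vertex. We then set it aside until it next changes. Since $O(n)$ flags are placed and $O(n)$ changes occur, there are $O(n)$ queries in all.

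Suppose that $x$ separates $a$ from $b$. Search from $a$ and from $b$ without passing through $x$, alternating one new edge at a time, and stop when one search finishes. This finds a component $K$ of $W_v-x$ that meets $j$ edges, where $j$ is at most half the number of edges of $W_v$, in time $O(j)$. Unfold using $K$. Only the $|A|\le j$ strands of $A$ are moved to a new edge, and each changes one end of two corners. So the unfolding needs $O(j)$ insertions and deletions. Reassign the vertices and flags of $K$ to a new link, also in time $O(j)$.

After splitting $\bar x$, or deleting a corner, a connectivity query tells us whether a link has become disconnected. If it has, the same alternating search finds the part with fewer edges, and we reassign its vertices and flags.

Apart from $O(1)$ operations per change, charge each of these costs to the corners of the smaller part. A link never gains edges, and each time a corner is charged the number of edges in its link at least halves. So a corner is charged $O(\log n)$ times. There are $O(n\log n)$ operations in all, and Theorem~\ref{thm:dynamic} gives the bound.
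\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Represent each vertex group by a rose, and each edge with trivial group by an edge without strands. Cyclically reduce the given words. Use them to attach a tube for each remaining edge, and a marked cycle for each member of $\cH$. This builds a pattern complex for $(G,\cH)$ in linear time.

Apply Proposition~\ref{prop:unfold}. It expresses $G$ as the free product of a free group and the groups of the pieces. The group of a marked circle is one-ended relative to its cycle, and has trivial JSJ decomposition. Theorem~\ref{thm:bm} shows that the Brady-Meier pieces are relatively one-ended, and computes their JSJ decompositions in total time $O(n\log n)$.
\end{proof}

\section{Canonical decompositions and the isomorphism problem}

JSJ trees are not unique, but a canonical tree can be derived from them. Let $G$ be one-ended relative to $\cH$. A \emph{cylinder} of a minimal JSJ tree is the union of a class of edges with commensurable stabilisers. The \emph{tree of cylinders} has a vertex for each cylinder and for each vertex lying in at least two cylinders, with edges given by inclusion. It does not depend on the JSJ tree \cite{GL11}. When $G$ is hyperbolic and $\cH$ is empty, it is Bowditch's JSJ tree \cite[Section 9]{GL17}.

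\begin{prop}\label{prop:cyl}
The graph of groups of the tree of cylinders can be computed from the output of Theorem~\ref{thm:main} in time $O(n)$, with the cylinder groups given as graphs of cyclic groups. If $G$ is hyperbolic, they are given as cyclic groups, and the indices of the edge groups in them are given by a sequence of $O(n)$ multiplications.
\end{prop}

\begin{proof}
Make the decomposition minimal by repeatedly deleting vertices of valence one whose group equals the incident edge group. All edges at a cyclic vertex of $B$ have commensurable stabilisers. Distinct edges at a noncyclic vertex do not: this follows from Lemma~\ref{lem:rigid}(3) for a rigid pattern, and is clear for a hyperbolic surface. So the tree of cylinders is obtained by subdividing each edge with two noncyclic endpoints and collapsing each edge with two cyclic endpoints.

If $G$ is hyperbolic, the stabiliser of a cylinder commensurates an infinite cyclic group, so it is cyclic and fixes a vertex of the cylinder. The corresponding graph of cyclic groups is then a rooted tree in which each edge group equals the vertex group farther from the root. A root is found by deleting leaves as above. The index of each vertex group in the root group is that of its parent times the index of the connecting edge group in the parent. One more multiplication gives the index of each outgoing edge group.
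\end{proof}

The indices have $O(n)$ bits each, so they can be written out in binary in polynomial time. Applied to a single free vertex group, Theorem~\ref{thm:main} and Proposition~\ref{prop:cyl} give the canonical JSJ decomposition of a free group relative to a family of cyclic subgroups for which it is one-ended.

\begin{cor}\label{cor:iso}
Given two graphs of free groups with cyclic edge groups, of total size $n$ and with hyperbolic fundamental groups, one can decide in time $2^{O(n\log n)}$ whether these groups are isomorphic.
\end{cor}

\begin{proof}
We follow the reduction to Whitehead's problem in \cite{SK20}. By Theorem~\ref{thm:main} and the uniqueness of Grushko decompositions, it suffices to compare the free ranks and to compare the one-ended factors in pairs. The closed surface groups are the factors with trivial JSJ decomposition, and they are compared by Euler characteristic and orientability. Two other factors are isomorphic if and only if their canonical graphs of groups are isomorphic.

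Try every isomorphism of the underlying bipartite graphs and every choice of isomorphisms between the cyclic vertex groups. There are $2^{O(n\log n)}$ possibilities. When the indices agree, these choices determine the isomorphisms of the edge groups. It remains to decide, at each noncyclic vertex, whether an isomorphism of free groups carries one given tuple of conjugacy classes to another. The ranks and total lengths are $O(n)$. Whitehead's algorithm for tuples \cite[Section I.4]{LS} decides this by a search through tuples of no greater total length. Both the number of these tuples and the number of Whitehead automorphisms are $2^{O(n\log n)}$.
\end{proof}

\end{document}
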